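# Posted Prices for Related Machines: Between 4 and 4.858

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selfish jobs arrive online, and each picks one of $m$ related machines so as to minimize its completion time plus a price posted before its arrival. Feldman, Fiat and Roytman gave a dynamic pricing scheme whose competitive ratio for the makespan is $12+\epsilon$. We reduce this to $\alpha_0=4.857178\ldots$, the best ratio known for deterministic online algorithms, which see a job before placing it. When the speeds are pairwise distinct, our prices achieve a ratio strictly below $\alpha_0$. This also improves, by a very small constant, the best deterministic online bound for arbitrary speeds. Finally, we prove that no deterministic pricing scheme has a competitive ratio below $4$. The best previous lower bound was $e$.

## 1 Introduction

An online scheduling algorithm learns the size of a job and then sends it to a machine. If the job belongs to a selfish agent, the scheduler may be able neither to verify the size nor to enforce the decision. It is natural to ask how much performance is lost as a result.

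**Dynamic posted prices.** A dynamic pricing scheme attaches a price to each machine before the next job arrives, and lets the job choose. No report is requested, so there is nothing to misreport. The main theorem of Feldman, Fiat and Roytman [9] is that such a scheme can be $O(1)$-competitive on related machines. Their proof gives the ratio $4(3+\epsilon)$.

**Makespan minimization on related machines.** Without incentives, the best known deterministic ratio is $\alpha_0\approx4.857$, due to Chen and Xiao [6]. Their algorithm computes a lower bound $\Lambda$ on the optimal makespan of all jobs so far, including the new one. It then uses the slowest machine whose load stays within $\alpha_0\Lambda$.

**Example.** Prices cannot implement that algorithm. Take two machines of speeds $1$ and $4$, and a stream of unit jobs. After $n\ge5$ jobs we have $\Lambda=n/5$. Since $\alpha_0<5$, some unit job is sent to the fast machine. Had that job been of a huge size $p$, we would have had $\Lambda\ge p/4$, and it would have been sent to the slow machine. Under fixed prices, however, a larger job never chooses a slower machine.

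### 1.1 Our Model

We use the model of [9]. The speeds $s_1\le\dots\le s_m$ are known. A machine of speed $s_m$ is called a *top* machine. Jobs $1,\dots,n$ arrive in order, and job $j$ has size $p_j>0$. The load $\ell_i(j)$ is the total size of the jobs among the first $j$ that are on machine $i$, divided by $s_i$.

Before job $j$ arrives, the scheme posts prices $\pi_{ij}\in\mathbb R\cup\{\infty\}$. The job picks a machine minimizing
$$\ell_i(j-1)+p_j/s_i+\pi_{ij},$$
breaking ties arbitrarily. Only then does the scheme learn $p_j$.

Let $L^*$ be the optimal makespan. A scheme is *$c$-competitive* if, for some constant $a$, its makespan is at most $cL^*+a$ for every input and every way of breaking ties. Our upper bounds have $a=0$, and our lower bound allows any $a$. Throughout,
$$x=\frac{\sqrt5-1}{2}=0.618033\ldots,\qquad \kappa=e^x=1.855276\ldots,\qquad \alpha_0=\kappa+\frac{\kappa}{x}=4.857178\ldots$$

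### 1.2 Our Contributions

Our results are the following.

1. An $\alpha_0$-competitive dynamic pricing scheme for all speeds (Theorem 2.4).
2. An $(\alpha_0-2\cdot10^{-6})$-competitive dynamic pricing scheme for pairwise distinct speeds (Theorem 2.5). It yields an $(\alpha_0-10^{-6})$-competitive online algorithm for all speeds (Corollary 2.7).
3. A lower bound of $4$ for deterministic dynamic pricing (Theorem 3.1).

| Deterministic model | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| Pricing, all speeds | $e$ [6] | $12+\epsilon$ [9] | $\ge4$ and $\le\alpha_0$ |
| Pricing, distinct speeds | | $12+\epsilon$ [9] | $\le\alpha_0-2\cdot10^{-6}$ |
| Online, all speeds | $e$ [6] | $\alpha_0$ [6] | $\le\alpha_0-10^{-6}$ |

We do not determine the optimal ratio for pricing, which now lies in $[4,\alpha_0]$. The gain in the second result is tiny, and its interest is that $\alpha_0$ is not the optimal online ratio. We do not know whether prices can beat $\alpha_0$ when speeds may repeat. The lower bound uses repeated speeds.

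### 1.3 Techniques

**Pricing with an outdated estimate.** Our first scheme runs the rule of Chen and Xiao with the estimate available *before* the job arrives. A job that fits nowhere else goes to a top machine. This rule can be priced, and the task is to bound the load of the top machines.

Chen and Xiao average fractional schedules over target makespans $y$ with density $1/y$, and the constant $\alpha_0$ comes from this averaging. We apply their averaging in dual form, to a set of jobs built backwards from the top machines. The error caused by the outdated estimate telescopes, and the top machines have enough slack to absorb it.

**Reserved machines.** In this analysis, the worst case is a machine that rejects a job of processing time $\kappa\Lambda$ at load exactly $(\alpha_0-\kappa)\Lambda$. To prevent all machines from being in this state, we reserve one out of every hundred nearly equal machines for jobs of processing time close to $\kappa\Lambda$. Two recent jobs of this kind overshoot the critical load, and a single one does not reach it. Older jobs are handled by counting them with a larger weight or by a second averaging.

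**The lower bound.** Among machines of equal speed, prices single out one machine regardless of the job's size. The adversary sends a small job if this machine is lightly loaded, and otherwise sends a job that does not fit on it. This keeps a whole speed class underused. The optimum packs the same jobs almost perfectly, using the cycle lengths of permutations as packing patterns.

### 1.4 Related Work

*Online makespan minimization.* Aspnes et al. [1] gave an $8$-competitive algorithm based on using the slowest feasible machine. Berman, Charikar and Karpinski [4] obtained $3+\sqrt8$, and our estimate of $L^*$ uses their capacity constraints. Ebenlendr and Sgall [8] proved a deterministic lower bound of $2.564$. Chen and Xiao [6] improved the two bounds to $\alpha_0$ and $e$, and theirs is the work closest to Section 2.

Keeping some machines lightly loaded for large jobs goes back to Bartal et al. [3], on identical machines. The widely separated speeds in Section 3 behave like the hierarchical servers of Bar-Noy, Freund and Naor [2].

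*Dynamic pricing.* Cohen et al. [7] priced several online cost minimization problems. Our price formula is that of [9], written for general thresholds. Im et al. [10] related pricing on related machines to monotone dispatch rules and used this for maximum flow time. Li, Li and Wu [5] also considered incentives of the machines.

## 2 Pricing Related Machines

Let $S(\sigma)=\sum_{i:s_i\ge\sigma}s_i$. Put $\Lambda_0=0$. For $j\ge1$, let $\Lambda_j$ be the least $\Lambda>0$ such that
$$\sum_{k\le j:\ p_k\ge P}p_k\ \le\ \Lambda\,S(P/\Lambda)\qquad\text{for all }P>0.\tag{1}$$
The least value exists because the right side is nondecreasing and right-continuous in $\Lambda$. It is the estimate used in [6], and it can be computed in polynomial time.

A schedule of makespan $\Lambda$ places all jobs of size at least $P$ on machines of speed at least $P/\Lambda$, so $L^*$ satisfies (1). Taking $P=p_j$ in (1) shows that $S(p_j/\Lambda_j)>0$. Hence
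$$\Lambda_{j-1}\le\Lambda_j\le L^*,\qquad p_j\le s_m\Lambda_j.$$
We write $t_j=\Lambda_{j-1}$ for the estimate known before job $j$ arrives, and set $t_0=0$. The proofs of the lemmas in this section are in Appendix A.

### 2.1 From Thresholds to Prices

Our schemes are specified by thresholds $\theta_i(j)\ge0$ for the non-top machines, chosen before job $j$ arrives.

**Lemma 2.1.** *For any thresholds there are prices such that every cost-minimizing machine $h$ for job $j$ satisfies the following.*

*(a) If $h$ is not top, then $p_j\le\theta_h(j)$. If $h$ is top, then it is a least loaded top machine.*

*(b) $p_j\ge\theta_i(j)$ for every machine $i$ with $s_i<s_h$.*

> **Algorithm 1: Lagged-Fit, with parameter $c$.** Before job $j$ arrives:
> 1. Set $\theta_i(j)=s_i\,(c\,t_j-\ell_i(j-1))$ for every non-top machine $i$.
> 2. Post the prices of Lemma 2.1.

By (a) and induction, every non-top machine has $\ell_i(j)\le ct_j\le cL^*$. In particular, the thresholds are nonnegative. It remains to bound the load of the top machines.

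### 2.2 Analysis of Lagged-Fit

The first lemma concerns only the input. For a set $J$ of jobs and $\gamma>1$, let
$$\tau_i^\gamma=\max\{t_j:\ j\in J,\ p_j\le\gamma t_js_i\},$$
where the maximum of the empty set is $0$. Call numbers $w_j\ge\gamma$, for $j\in J$, *$\gamma$-admissible* if every $j$ with $w_j>\gamma$ has a partner $j'\in J$ such that
$$0<w_jt_j\le\gamma t_{j'}\qquad\text{and}\qquad\frac{p_j}{w_jt_j}\ge\frac{p_{j'}}{\gamma t_{j'}}.\tag{2}$$
The choice $w_j=\gamma$ for all $j$ is always admissible. Let $m_0$ be the number of top machines, and let $\varphi(r)=r\ln r/(r-1)$.

**Lemma 2.2.** *If the $w_j$ are $\gamma$-admissible and at most $\bar\gamma$, then*
$$\sum_{j\in J}p_j\ln w_j\ \le\ \gamma\sum_{i\text{ not top}}s_i\tau_i^\gamma\ +\ s_m\Lambda_n\big(m_0(1+\ln\gamma)+\varphi(\bar\gamma)\big).$$

We now choose $J$. Start with all jobs on top machines, and process the other machines from fastest to slowest. For machine $i$, let $g(i)$ be the last job $j\in J$ that is on a strictly faster machine and satisfies $p_j\le\kappa t_js_i$. If there is no such job, let $g(i)=0$. Set $f(i)=g(i)$, and add to $J$ all jobs on $i$ that arrived before job $f(i)$. Put $\tau_i=t_{f(i)}$.

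**Lemma 2.3.** *For every non-top machine $i$ and every $1<\gamma\le\kappa$, we have $\tau_i^\gamma\le\tau_i$. Moreover, $\tau_i$ is nondecreasing in $i$.*

Call a non-top machine $i$ *full* if its jobs in $J$ have total size at least $(c-\kappa)s_i\tau_i$. Under Lagged-Fit every non-top machine is full. This is trivial if $f(i)=0$. Otherwise, Lemma 2.1(b) applied to $j=f(i)$ gives
$$s_i\big(c\tau_i-\ell_i(j-1)\big)\le p_j\le\kappa\tau_is_i,\tag{3}$$
and all jobs counted in $\ell_i(j-1)$ belong to $J$.

**Theorem 2.4.** *With $c=\alpha_0$, Lagged-Fit is an $\alpha_0$-competitive dynamic pricing scheme for related machines.*

*Proof.* Let $W$ be the total size of the jobs on top machines. Apply Lemma 2.2 with $w_j=\gamma=\bar\gamma=\kappa$. All non-top machines are full and $x(c-\kappa)=\kappa$, so the left side is at least $xW+\kappa\sum_i s_i\tau_i$. By Lemma 2.3, the sum over non-top machines cancels, leaving
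$$\frac{W}{m_0s_m}\le\Big(1+\frac1x+\frac{\kappa}{(\kappa-1)m_0}\Big)\Lambda_n.$$

Consider a top machine and the last job $j$ that it receives. The machine was a least loaded top machine at that time. Its final load is therefore at most
$$\frac{W-p_j}{m_0s_m}+\frac{p_j}{s_m}\ \le\ \frac{W}{m_0s_m}+\Big(1-\frac1{m_0}\Big)\Lambda_n\ \le\ \Big(1+\frac1x+\frac{\kappa}{\kappa-1}\Big)\Lambda_n\ <\ 4.79\,L^*.$$
All other loads are at most $\alpha_0L^*$. ∎

### 2.3 Reserve-Fit: Below $\alpha_0$

Suppose now that $s_1<\dots<s_m$. Split machines $1,\dots,m-1$ into *blocks* of $100$ consecutive machines, starting from the fastest. At most $99$ machines are left over. A block is *narrow* if its speeds are within a factor $1.01$ of each other. The fastest machine of each narrow block is *reserved*.

> **Algorithm 2: Reserve-Fit, with $c=\alpha_0-2\cdot10^{-6}$.** Before job $j$ arrives:
> 1. Set the thresholds of the unreserved machines as in Lagged-Fit.
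> 2. A reserved machine $b$ is *open* if $\theta_i(j)\ge1.8\,t_js_b$ for some other machine $i$ of its block. Otherwise it is *closed*.
> 3. If $b$ is open, set $\theta_b(j)=s_b\min\{c\,t_j-\ell_b(j-1),\ 1.9\,t_j\}$. If it is closed, set $\theta_b(j)=0$.
> 4. Post the prices of Lemma 2.1.

Non-top loads are again at most $ct_j$. By Lemma 2.1, every job $j$ on a reserved machine $b$ satisfies
$$1.8\,t_j\le p_j/s_b\le1.9\,t_j.\tag{4}$$

**Theorem 2.5.** *If the speeds are pairwise distinct, Reserve-Fit is an $(\alpha_0-2\cdot10^{-6})$-competitive dynamic pricing scheme.*

We build $J$ as before, with one change. A narrow block with reserved machine $b$ is called *shut* if $g(b)\ne0$ and $b$ was closed when job $g(b)$ arrived. For every machine $i$ of a shut block we set $f(i)=g(b)$. The proof of Lemma 2.3 covers this construction too.

Fix $\gamma=7/4$ and $\omega=10^{-5}$. Given numbers $w_j$, define the *balance* of a machine $i<m$ by
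$$B_i=\sum_{j\in J\text{ on }i}\frac{p_j}{s_i}\,(\ln w_j+\omega\ln\gamma)\ -\ \kappa\tau_i\ -\ \omega\gamma\tau_i^\gamma.$$

**Lemma 2.6.** *There are $\kappa$-admissible numbers $w_j\in\{\kappa,1.02\kappa\}$ for which $\sum_{i<m}s_iB_i\ge-0.021\,s_m\Lambda_n$.*

*Proof of Theorem 2.5.* Apply Lemma 2.2 twice. The first application uses the parameter $\kappa$ and the numbers from Lemma 2.6. The second uses the parameter $\gamma$, with all numbers equal to $\gamma$. Add the first inequality to $\omega$ times the second. Since $m_0=1$ and $\tau_i^\kappa\le\tau_i$, we get
$$x\,s_m\ell_m(n)+\sum_{i<m}s_iB_i\ \le\ s_m\Lambda_n\Big(1+x+\varphi(1.02\kappa)+\omega\big(1+\ln\gamma+\varphi(\gamma)\big)\Big).$$
Here $\varphi(1.02\kappa)<1.3527$ and $1+\ln\gamma+\varphi(\gamma)<3$, so the right side is below $2.971\,s_m\Lambda_n$. By Lemma 2.6, $x\ell_m(n)\le2.992\,\Lambda_n$. As $xc>3$, this gives $\ell_m(n)\le cL^*$. ∎

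**Corollary 2.7.** *For arbitrary speeds there is a deterministic $(\alpha_0-10^{-6})$-competitive online algorithm.*

*Proof.* Choose pairwise distinct speeds $s_i'\in[s_i/(1+10^{-7}),\,s_i]$ and simulate Reserve-Fit on them. The true loads are at most the simulated loads, and the optimum grows by a factor of at most $1+10^{-7}$. Finally, $(\alpha_0-2\cdot10^{-6})(1+10^{-7})<\alpha_0-10^{-6}$. ∎

## 3 A Lower Bound for Related Machines

**Theorem 3.1.** *For every $c<4$ there are speeds for which no deterministic dynamic pricing scheme is $c$-competitive.*

We may assume $c\ge1$. Fix $c'\in(c,4)$, and then positive integers $q$ and $K$ with
$$c\,(1+2/q)<c',\qquad K\,(4-c'-5/q)>8.\tag{5}$$

**The machines.** Let $R=8q$. For $k=0,\dots,K$, class $k$ consists of $n_k$ machines of speed $R^k$. Its total speed is $2^{-k}U$ for $k<K$, and $2^{1-K}U$ for $k=K$. We choose $U$ so that every $n_k$ is a positive multiple of $(4q)!$. For $k<K$, the classes faster than class $k$ then have total speed exactly $2^{-k}U$.

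**The jobs.** Let $H>0$ be a scale to be fixed later. The input consists of stages $k=0,\dots,K-1$, and each stage consists of steps $z=1,\dots,4q$. Put
$$d_k=2^kH/q,\qquad u_k=d_kR^k,\qquad v=n_ku_k=UH/q,\qquad T_{k,z}=(q+z/4)\,d_k.$$
Thus a job of size $u_k$ takes time $d_k$ on class $k$. Every job of step $(k,z)$ will have size $u_k$ or $zu_k$, and the total size of the step will be at most $v$.

**Lemma 3.2.** *For any such input that ends during step $(k,z)$, we have $L^*\le(1+2/q)\,T_{k,z}$.*

*Proof.* We first claim that, for any stage $l$ and any $r\le4q$, steps $1,\dots,r$ of that stage fit on class $l$ with load at most $rd_l$.

For $y\le r$, the jobs of step $(l,y)$ can be grouped into at most $n_l/y$ bundles of size at most $yu_l$, because $y$ divides $n_l$. Label the machines of class $l$ by the permutations of $\{1,\dots,r\}$, using each permutation equally often. Give a machine one slot of size $yu_l$ for each cycle of length $y$ in its permutation. The slots of each machine have total size $ru_l$. A uniformly random permutation has on average $1/y$ cycles of length $y$, so there are exactly $n_l/y$ slots of size $yu_l$. This proves the claim.

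Write $T=T_{k,z}$ and $d=d_k$. Use the claim to place the following jobs on the class of their own stage:

- all of stage $l$, for each $l\le k-2$;
- the first $r'=\lfloor2q+z/2\rfloor$ steps of stage $k-1$, if $k\ge1$;
- the first $r=\min\{z,\lfloor q+z/4\rfloor\}$ steps of stage $k$.

The resulting loads are at most $4qd_l$, $r'd/2$ and $rd$, respectively. Each of these is at most $T$.

The remaining jobs of stage $k$ have total size at most $(z-r)v\le(q+z/4+1)v$, since $z\le4q$. Place them one at a time on a least loaded machine among the classes faster than $k$. These classes have total speed $v/d$, so each job starts by time $T+d$.

Next place the remaining jobs of stage $k-1$, if any, in the same way on classes $k,\dots,K$. These classes have total speed $2v/d$. Altogether they receive size at most $(z+4q-r')v\le(2q+z/2+1)v$. So again each job starts by time $T+d$.

Every job placed in these two rounds takes time at most $4qd/R=d/2$. The makespan is thus at most $T+3d/2\le(1+2/q)T$. ∎

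*Proof of Theorem 3.1.* Suppose that a scheme is $c$-competitive with additive constant $a$. Choose $H$ so that $c(1+2/q)T+a<c'T$ for all $T\ge H$. Every prefix of an input is itself an input, so Lemma 3.2 gives:
$$\text{throughout step }(k,z),\text{ all loads are less than }c'T_{k,z}.\tag{6}$$

Let jobs break ties by lowest index. Within a class, the cost differences between machines do not depend on the job's size. Once prices are posted, there is therefore only one machine of class $k$ that the next job can choose. Call it the *offered* machine.

Let $A_k=c'2^kH$. In step $(k,z)$, the adversary repeats the following for as long as the total size released in the step is at most $v-zu_k$:

1. If the offered machine of class $k$ has load less than $A_k$, release a job of size $u_k$.
2. Otherwise, release a job of size $zu_k$.

The total size of the step is at most $v$, as required. It exceeds $v-4qu_k\ge(1-1/q)v$, since $n_k\ge4q^2$. The whole input therefore has size more than $4K(1-1/q)\,UH$.

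We claim that, for $k<K$, the load of a machine of class $k$ never exceeds $A_k+d_k$.

- Before stage $k$, the load is less than $A_k$ by (6).
- During stage $k$, a job released in case 2 cannot choose class $k$. It would create a load of at least $A_k+zd_k=(c'q+z)d_k\ge c'T_{k,z}$, contradicting (6). A job released in case 1 leaves the offered machine with load at most $A_k+d_k$.
- In a later stage $l$, every job would take time at least $Rd_l=8\cdot2^lH\ge4T_{l,4q}$ on class $k$. By (6), no such job chooses class $k$.

Hence each class $k<K$ holds total size at most $(A_k+d_k)2^{-k}U=(c'+1/q)\,UH$. By (6), class $K$ holds at most $c'2^KH\cdot2^{1-K}U=2c'UH$. Comparing with the size of the input,
$$4K(1-1/q)<K(c'+1/q)+2c'.$$
This gives $K(4-c'-5/q)<2c'<8$, contradicting (5). ∎

## Appendix A: Missing Proofs from Section 2

**Proof of Lemma 2.1.** We omit the job index. Scan the speeds below $s_m$ in increasing order. For each speed, take one machine with the largest threshold, and keep it if its threshold exceeds those of all machines kept so far. Let $i_1,\dots,i_r$ be the machines kept, and let $i_{r+1}$ be a least loaded top machine. Give all other machines the price $\infty$. Set $\pi_{i_1}=0$ and
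$$\pi_{i_{k+1}}=\pi_{i_k}+\ell_{i_k}-\ell_{i_{k+1}}+\theta_{i_k}\Big(\frac1{s_{i_k}}-\frac1{s_{i_{k+1}}}\Big).$$
For a job of size $p$, the cost on $i_{k+1}$ minus the cost on $i_k$ equals
$$(\theta_{i_k}-p)\Big(\frac1{s_{i_k}}-\frac1{s_{i_{k+1}}}\Big),$$
and the second factor is positive.

Suppose that $i_k$ minimizes the cost. If $k\le r$, then $p\le\theta_{i_k}$, which proves (a). If $k\ge2$, then $p\ge\theta_{i_{k-1}}$, and by construction $\theta_{i_{k-1}}$ is the largest threshold of any machine slower than $i_k$. If $k=1$, there is no slower machine. This proves (b). ∎

**Proof of Lemma 2.2.** For $y>0$, define
$$J(y)=\{j\in J:\Lambda_j\le y\le w_jt_j\},\qquad \sigma(y)=\min\Big\{\frac{p_j}{\gamma t_j}:\ j\in J,\ \gamma t_j\ge y\Big\},$$
with $\min\emptyset=\infty$. Every $j\in J(y)$ satisfies $\sigma(y)\le p_j/(w_jt_j)\le p_j/y$. This follows from the definition if $w_j=\gamma$, and from (2) otherwise.

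Suppose that $J(y)$ is nonempty, and let $k$ be its last job. All jobs of $J(y)$ have size at least $y\sigma(y)\ge\Lambda_k\sigma(y)$. Applying (1) to the first $k$ jobs gives
$$\sum_{j\in J(y)}p_j\le\min\{y,\Lambda_n\}\,S(\sigma(y)).\tag{7}$$
This also holds when $J(y)$ is empty. We integrate (7) against $dy/y$.

On the right, machine $i$ is counted in $S(\sigma(y))$ exactly when $y\le\gamma\tau_i^\gamma$. It therefore contributes at most $\gamma s_i\tau_i^\gamma$. Since $\tau_i^\gamma\le\Lambda_n$, it also contributes at most $s_i\Lambda_n(1+\ln\gamma)$. We use the first bound for non-top machines and the second for top machines.

On the left, job $j$ contributes
$$p_j\ln w_j-p_j\min\{\ln w_j,\ \ln\rho_j\},\qquad\text{where }\rho_j=\Lambda_j/\Lambda_{j-1}\text{ and }\rho_1=\infty.$$
We bound the subtracted term using $p_j\le s_m\Lambda_j$ and the inequality
$$\Lambda_j\min\{\ln\bar\gamma,\ \ln\rho_j\}\le\varphi(\bar\gamma)\,(\Lambda_j-\Lambda_{j-1}).$$
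This inequality is trivial for $\rho_j=1$. For $1<\rho_j\le\bar\gamma$, its left side equals $\varphi(\rho_j)(\Lambda_j-\Lambda_{j-1})$, and $\varphi$ is increasing. For $\rho_j>\bar\gamma$, it follows from $\Lambda_j-\Lambda_{j-1}\ge(1-1/\bar\gamma)\Lambda_j$. The subtracted terms therefore sum to at most $s_m\varphi(\bar\gamma)\Lambda_n$. ∎

**Proof of Lemma 2.3.** We treat both constructions of $J$ at once. If $i$ lies in a shut block, let $i^+$ be the reserved machine of that block. Otherwise, let $i^+=i$. Then $f(i)=g(i^+)=f(i^+)$. Because blocks are intervals, $s_h\le s_{i^+}$ implies $s_{h^+}\le s_{i^+}$.

We claim that, for every non-top machine $i$,
$$j\in J\ \text{ and }\ p_j\le\kappa t_js_{i^+}\quad\Longrightarrow\quad j\le f(i).$$
We use downward induction on the speed of the machine $h$ that holds $j$. If $s_h>s_{i^+}$, the claim follows from the definition of $g(i^+)$.

Otherwise $h$ is not top, so $j<j'$ for $j'=g(h^+)$. The job $j'$ belongs to $J$ and is on a machine strictly faster than $h$. It also satisfies $p_{j'}\le\kappa t_{j'}s_{h^+}\le\kappa t_{j'}s_{i^+}$. By induction, $j'\le f(i)$, and the claim follows.

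Since $t_j$ is nondecreasing, the claim gives $\tau_i^\gamma\le\tau_i$ for $\gamma\le\kappa$. For $h<i$ with $f(h)\ne0$, applying the claim to the job $f(h)$ gives $f(h)\le f(i)$. Hence $\tau_h\le\tau_i$. ∎

**Proof of Lemma 2.6.** We set $w_j=\kappa$, except in Case 3 below. Note that
$$c-\kappa>3,\qquad x(c-\kappa)\ge\kappa-1.24\cdot10^{-6},\qquad 3\ln\gamma>1.678.$$
Using these bounds and $\tau_i^\gamma\le\tau_i$, every full machine satisfies
$$B_i\ \ge\ -1.24\cdot10^{-6}\,\tau_i+\omega\,(1.678\,\tau_i-\gamma\tau_i^\gamma)\ \ge\ -2\cdot10^{-6}\,\tau_i.\tag{8}$$

Every non-top machine outside the shut blocks is full. For an unreserved machine this is (3). For a reserved machine $b$ with $g(b)\ne0$, the machine was open for job $j=g(b)$, and
$$\theta_b(j)\le p_j\le\kappa t_js_b<1.9\,t_js_b.$$
So $\theta_b(j)=s_b(ct_j-\ell_b(j-1))$, and (3) applies again.

Call a narrow block with reserved machine $b$ *level* if it is not shut, $\tau_b>0$, and all of its machines have $\tau_i\ge\tau_b/1.01$. We show that $\sum_i s_iB_i\ge0$ over each shut or level block. Write $T=\tau_b$.

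*Case 1: the block is shut.* All of its machines have $\tau_i=T$. Since $b$ was closed for job $g(b)$, each of the other $99$ machines then had load more than
$$(c-1.8\cdot1.01)\,T>3.039\,T.$$
All of this load consists of jobs in $J$. For these machines,
$$B_i\ge(3.039x-\kappa-\omega\gamma)\,T>0.022\,T,$$
while $B_b\ge-(\kappa+\omega\gamma)T>-1.86\,T$. Since $99\cdot0.022/1.01>1.86$, the sum over the block is nonnegative.

*Case 2: the block is level and $\tau_b^\gamma<0.87\,T$.* Every machine $i$ of the block has
$$\gamma\tau_i^\gamma\le\gamma\tau_b^\gamma<1.75\cdot0.87\cdot1.01\,\tau_i<1.538\,\tau_i.$$
The first inequality in (8) then gives $B_i\ge(1.4-1.24)\cdot10^{-6}\,\tau_i\ge0$.

*Case 3: the block is level and $\tau_b^\gamma\ge0.87\,T$.* There is a job $j'\in J$ with $t_{j'}\ge0.87\,T$ and $p_{j'}\le1.75\,t_{j'}s_b$. Call a job $j\in J$ on $b$ *old* if $t_j\le0.85\,T$, and *recent* otherwise. Set $w_j=1.02\kappa$ for the old jobs.

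These numbers are $\kappa$-admissible, with partner $j'$. The first condition in (2) holds because $1.02\cdot0.85<0.87$. The second holds by (4), because $1.8/1.02>1.75$.

If $b$ has at least two recent jobs, then by (4) they contribute load more than $2\cdot1.8\cdot0.85\,T=3.06\,T$. Hence
$$B_b\ge(3.06x-\kappa-\omega\gamma)\,T>0.02\,T.$$
Otherwise, the recent load is at most $1.9\,T$, by (4) and because all jobs of $J$ on $b$ have $t_j\le T$. As $b$ is full, its old jobs contribute load at least $1.1\,T$. Their larger weights improve (8) to
$$B_b\ge(1.1\ln1.02-2\cdot10^{-6})\,T>0.02\,T.$$

In both situations, (8) shows that the other $99$ machines together contribute at least $-2\cdot10^{-4}\,s_bT$. The sum over the block is therefore positive.

*The remaining machines.* These are the leftover machines and the machines in blocks that are neither shut nor level. All of them are full.

By Lemma 2.3, the quantity $s_i\tau_i$ is nondecreasing in $i$, and it is at most $s_m\Lambda_n$. In each remaining block, its value at the fastest machine is at least $1.01$ times its value at the slowest machine. Indeed, either the speeds differ by this factor, or the values $\tau_i$ do, or all the values $\tau_i$ are zero.

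The values at the fastest machines of these blocks therefore sum to at most
$$s_m\Lambda_n\sum_{k\ge0}1.01^{-k}=101\,s_m\Lambda_n.$$
Thus $\sum_i s_i\tau_i\le(100\cdot101+99)\,s_m\Lambda_n$ over all remaining machines. By (8), they contribute at least $-0.021\,s_m\Lambda_n$ to $\sum_i s_iB_i$. ∎
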